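\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\K}{\mathcal{K}}

\title{Pandora's Problem with Nonobligatory Inspection on Matroids:\\ PSPACE-Hardness of Approximation and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weitzman's index policy solves Pandora's box problem exactly, and it remains optimal when the searcher selects an independent set of a matroid. If boxes may be selected without inspection, index policies are no longer optimal. For a single selection, Beyhaghi and Cai~\cite{BC23} and Fu, Li, and Liu~\cite{FLL23} showed that the problem nevertheless has succinct optimal policies, belongs to NP, and admits a polynomial time approximation scheme (PTAS). The PTAS was recently extended to uniform matroids~\cite{BHL26}.

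Our first main result is that on graphic matroids the problem is PSPACE-hard to approximate within some constant factor, even with two-point distributions. Unless $\mathrm{PSPACE}=\mathrm{MA}$, it therefore has no PTAS, does not belong to NP, and does not even have near-optimal policies of polynomial size. The proof rests on a PCP theorem for games against nature in which the player chooses the order of all moves. Our second main result is a dichotomy for all finite models of inspection. If a box satisfies Whittle's condition, an index policy is known to be optimal on every matroid. We show that every box that violates the condition, when used alongside ordinary boxes, makes the problem NP-hard to approximate within some constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

In Pandora's box problem~\cite{Wei79}, each of several boxes holds an independent random value, which a searcher can learn by paying a cost. She wants to maximize the value of what she selects minus the costs she pays. When a box must be opened before it is selected, an index policy is optimal. The same is true when she may select any independent set of a matroid, such as $k$ candidates or a forest in a network~\cite{KWW16,Sin18}.

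With \emph{nonobligatory inspection}~\cite{GMS08,Dov18}, she may also select a box that she has not opened. The best order of inspection then depends on the values observed, and for some time it was not known whether the problem is PSPACE-complete~\cite{BK19}. Beyhaghi and Cai~\cite{BC23} and Fu, Li, and Liu~\cite{FLL23} resolved the case of one selection. Some optimal policy follows one fixed order and switches at most once to Weitzman's policy, the problem is NP-complete, and it has a PTAS. Beyhaghi, Han, and Luqman~\cite{BHL26} gave a PTAS for selecting any number $k$ of boxes. For general matroids, and for richer models of inspection, constant-factor approximations are known~\cite{CCHS24,BLW25,CCD25}.

These results suggest that Weitzman's theory might survive approximately: once index policies fail, one could hope to lose only a factor $1-\eps$ on every matroid. We show that this is false for nonobligatory inspection in a strong sense, and that it is false for every finite inspection model outside the scope of the classical index theorem.

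\subsection{Our Results}

In a \emph{graphic} instance, the boxes are the edges of a multigraph and the searcher selects a forest. We write $\OPT$ for the optimal expected utility.

\subsubsection{Complexity of Approximation}

\begin{theorem}\label{thm:pspace}
There is a constant $\eps>0$ for which the following is PSPACE-hard. Given a graphic instance of Pandora's problem with nonobligatory inspection and a number $t\ge1$, distinguish $\OPT\ge t$ from $\OPT\le(1-\eps)t$. This holds even if every box has at most two possible values and all numbers are ratios of polynomially bounded integers.
\end{theorem}

The theorem is proved in Sections~\ref{sec:game} and~\ref{sec:reduction}. Backward induction computes $\OPT$ in polynomial space, so approximating it is as hard as computing it exactly.

\subsubsection{Structure of Near-Optimal Policies}

NP-hardness is compatible with a simple description of the optimal policy, as the single-selection problem shows. Theorem~\ref{thm:pspace} excludes every short description that can be executed efficiently, even if it is only approximately optimal and takes unlimited time to find. The proof of the following corollary is in Appendix~\ref{app:intro}.

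\begin{corollary}\label{cor:structure}
If every graphic instance has a policy of expected utility at least $(1-\eps/2)\OPT$ that is computed by a circuit of polynomial size, then $\mathrm{PSPACE}=\mathrm{MA}$. If a randomized polynomial time algorithm can play such a policy, then $\mathrm{PSPACE}=\mathrm{BPP}$.
\end{corollary}

\subsubsection{A Dichotomy for General Inspection Models}

More generally, a box can be any finite acyclic Markov decision process~\cite{CCHS24,BLW25}. This covers nonobligatory inspection, partial inspection~\cite{AJS26}, and menus of inspection methods. A box satisfies \emph{Whittle's condition}~\cite{Whi80} if one rule for choosing its actions is optimal against every fixed outside option (Definition~\ref{def:whittle}). We call the boxes of Weitzman's original problem \emph{ordinary}.

\begin{theorem}\label{thm:dichotomy}
Fix a box $B$, and consider instances made of copies of $B$ and ordinary boxes.
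\begin{enumerate}
\item If $B$ satisfies Whittle's condition, an index policy is optimal on every matroid.
\item Otherwise, there is $\eps_B>0$ such that approximating $\OPT$ within a factor $1-\eps_B$ is NP-hard. This holds on graphic instances whose ordinary boxes come from a fixed finite list.
\end{enumerate}
\end{theorem}

Part~1 is known~\cite{Whi80,GJSS19,CCHS24}. Our contribution is part~2, which is proved in Section~\ref{sec:dichotomy}. Assuming $\mathrm{P}\ne\mathrm{NP}$, a family of boxes that includes the ordinary ones thus admits a PTAS on matroids only if an index policy already solves it exactly. The proof also rules out a PTAS for the minimum spanning tree problem with nonobligatory inspection, in the cost-minimization model of~\cite{SD24} (Corollary~\ref{cor:mst}).

The constants $\eps$ and $\eps_B$ that we obtain are small, and we do not determine the best approximation ratios.

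\subsection{Our Techniques}

\subsubsection{PSPACE-Hardness}

The natural starting point is an interactive proof, with the searcher as the prover and random values as the verifier's coins. There are three obstacles.

\paragraph{Challenge 1: the searcher chooses the order.}
She may look at a coin before sending the message that the coin is meant to test. We can penalize this, but she can afford to cheat in a constant fraction of the rounds at a small cost. We therefore use a protocol in which every round works on all levels of the proof of $\mathrm{IP}=\mathrm{PSPACE}$ at once, so that a false statement requires a lucky challenge in half of the rounds. Its soundness needs no order between different rounds. It needs only that most coins are seen after most of their own round's message has been written. This leads to a local game, the \emph{marking game}, whose value is PSPACE-hard to approximate.

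\paragraph{Challenge 2: selections can be postponed.}
The only irreversible step in Pandora's problem is opening a box. We represent a move by opening a box that has a large mean and is usually empty, which gives up the option of selecting it closed. Moves interact through boxes that rarely succeed and are barely worth their cost. Opening one of those before the relevant move is a loss in expectation.

\paragraph{Challenge 3: a coin must interact with a long message.}
In a matroid, a change in the value of one element changes the best basis by at most one exchange. We obtain the required influence through rare events. Each coin is a valuable edge. Each move linked to the coin allows the searcher to open a lottery which, with tiny probability, completes an even more valuable path parallel to that edge. If this happens before the coin is inspected, she saves the cost of inspecting it. In expectation, each of the many linked moves is thus rewarded for preceding the coin, and each later move has a payoff that depends on the coin's value.

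\subsubsection{The Dichotomy}

If $B$ violates Whittle's condition, we place ordinary boxes in parallel with it so that, against a suitable outside option, there are two optimal ways to proceed with different probabilities of selection. The choice between them serves as a Boolean variable. Rare edges between large groups of such gadgets reward opposite choices, and this encodes Max-Cut.

\subsection{Related Work}

\paragraph{Prior work.}
The closest results are the approximation schemes of~\cite{BC23,FLL23,BHL26} and the NP-hardness of exact optimization in~\cite{FLL23}. Examples in~\cite{BHL26} show that the two-phase structure fails for two selections; Corollary~\ref{cor:structure} shows that on graphic matroids no other succinct structure can replace it. For matroids, Chawla, Christou, and Dang~\cite{CCD25} obtain a $(1-1/e)$-approximation for general boxes, following~\cite{BK19,CCHS24,BLW25}. Scully and Doval~\cite{SD24} obtain a $4/3$-approximation for cost minimization with nonobligatory inspection. Whittle~\cite{Whi80} introduced his condition for bandit superprocesses, and Glazebrook~\cite{Gla82} studied the extent to which index rules require it. Theorem~\ref{thm:dichotomy} shows that on matroids all efficient near-optimal algorithms require it.

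\paragraph{Hardness in other models.}
Boodaghians et al.~\cite{BFLL20} prove NP-hardness of approximation when constraints restrict which boxes may be opened. In our setting inspection is unrestricted. For online selection with a given arrival order, approximating the optimal policy is PSPACE-hard for matchings~\cite{PPSW21} and for graphic matroids~\cite{DP24}. We borrow from those reductions the idea of checking constraints with rare valuable elements. They rely on the imposed order and on irrevocable selection, and we have neither.

\paragraph{Additional related work.}
Condon, Feigenbaum, Lund, and Shor~\cite{CFLS97} proved a PCP theorem for games against nature with a fixed order of play. The idea of making each round account for the whole history, so that some rounds may be corrupted, appears there and in~\cite{ACY22}. Our version uses the arithmetization of~\cite{Sha92,She92} and the standard method of combining claims along a curve. Charging the cost of a box to its high outcomes follows~\cite{KWW16}.

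\subsection{Organization}

Section~\ref{sec:model} defines the model. Section~\ref{sec:game} proves hardness of the marking game, and Section~\ref{sec:reduction} reduces that game to Pandora's problem. Section~\ref{sec:dichotomy} proves the dichotomy and can be read independently of the two sections before it. Appendices~\ref{app:intro} and~\ref{app:game} contain the remaining proofs.

\section{Model and Preliminaries}\label{sec:model}

Each element $e$ of a matroid is a box with a cost $c_e\ge0$ and a hidden value, drawn independently from a known finite distribution on the nonnegative rationals. A policy opens boxes one at a time, adaptively, and finally selects an independent set. Its utility is the total value selected minus the total cost paid. With nonobligatory inspection, the selected set may include unopened boxes.

The \emph{worth} $v_e$ of a box at the end of a run is its value if it was opened, and its mean otherwise. Replacing values by worths does not change the expected utility. Some optimal policy is deterministic.

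Most boxes in our constructions have one positive value and are otherwise $0$. Such a box is \emph{lucky} if its hidden value is positive, whether or not it is opened. It \emph{succeeds} if it is opened and lucky. We repeatedly use the fact that whether a box is opened, and everything that happens before it is opened, is independent of its luck.

\paragraph{General boxes.}
A general box is a finite acyclic Markov decision process with rational data. Each nonterminal state has one or more actions, each with a nonnegative cost and a distribution on next states. Each terminal state has a nonnegative value. Different boxes evolve independently, and a box can be selected only in a terminal state. We assume that a state records the history of its box. An ordinary box has a single action, which leads to a terminal state. Nonobligatory inspection adds a free action leading to a terminal state whose value is the mean.

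In the \emph{local problem} with outside option $y\ge0$, a policy takes actions in one box $B$. It ends either by selecting the box, or by \emph{quitting} and receiving $y$. Let $f_B(y)$ be the optimal expected utility. A \emph{commitment} $\pi$ fixes one action at each nonterminal state, which turns $B$ into a Markov chain. Let $f_B^\pi(y)$ be the optimal utility for that chain. Both functions are maxima of finitely many affine functions, one for each deterministic policy, whose slopes are the quitting probabilities.

\begin{definition}[Whittle's condition]\label{def:whittle}
A box $B$ satisfies Whittle's condition if some commitment $\pi$ has $f_B^\pi(y)=f_B(y)$ for all $y\ge0$.
\end{definition}

\section{A Game Against Nature with Free Order}\label{sec:game}

This section defines the marking game and proves that its value is hard to approximate. We state two lemmas, use them to construct the game, and then analyze it.

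\begin{definition}[marking game]
A marking game consists of a simple graph $\Gamma$ on a set $V$ of $n$ vertices, a set $C$ of \emph{coins}, and disjoint sets $V_c\subseteq V$ for $c\in C$. The vertices of these sets are \emph{linked}, and each has a number $\alpha_w\in\{3/8,1/2\}$. Each coin hides an independent fair bit $r_c$.

The player marks vertices and reveals coins, adaptively and in any order. Marks are permanent. When she stops, the remaining coins are revealed. For a marked vertex $w\in V_c$, let $\lambda_w=3/8$ if $w$ was marked before $c$ was revealed, and $\lambda_w=r_c$ otherwise. If $U$ is the set of marked vertices and $e(U)$ is the number of edges inside $U$, her payoff is
\begin{equation}\label{eq:payoff}
\frac{|U|}{2}-e(U)+\frac1{12}\sum_{w\in U\text{ linked}}(\alpha_w-\lambda_w).
\end{equation}
Let $\val\in[0,n]$ be the largest expected payoff. The game is \emph{$(d,N)$-bounded} if $\Gamma$ has maximum degree at most $d$, every $V_c$ has at most $3N$ vertices, and $N|C|\le n$.
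\end{definition}

\begin{theorem}\label{thm:game}
There are constants $d$ and $\eps_0\in(0,1)$, and a polynomial time algorithm that maps a quantified Boolean formula $\varphi$ to a number $\tau$ and a $(d,N)$-bounded marking game with $|\varphi|\le N\le n$, such that $\val\ge\tau$ if $\varphi$ is true and $\val\le\tau-\eps_0n$ if $\varphi$ is false.
\end{theorem}

The first lemma gives an interactive proof that tolerates cheating in many rounds. The second is a bounded-occurrence form of PCPs of proximity. Both are proved in Appendix~\ref{app:game}.

\begin{lemma}\label{lem:protocol}
From $\varphi$ one can compute in polynomial time positive integers $m$ and $k$, with $10\mid k$, and a circuit that accepts or rejects transcripts $(M_1,z_1,\dots,M_m,z_m)$. The messages $M_j$ are bit strings of a common length at least $|\varphi|$, and the challenges $z_j$ lie in $\{0,1\}^k$. Every message $M$ has a set $\Bad(M)$ of at most $2^{k/10}/m$ challenges, and the following hold.
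\begin{enumerate}
\item If $\varphi$ is true, each $M_j$ can be chosen as a function of $z_1,\dots,z_{j-1}$ so that the transcript is always accepted.
\item If $\varphi$ is false, every accepted transcript has $z_j\in\Bad(M_j)$ for at least $m/2$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:test}
For every $\delta>0$ there are constants $d_0\ge1$ and $\beta>0$, and a polynomial time algorithm that maps a circuit with $\ell$ inputs to an integer $R\ge1$ and a CNF formula $\psi$ with the following properties.
\begin{enumerate}
\item The variables of $\psi$ include $R$ \emph{designated} copies of each input. There are $O(\ell R)$ variables and clauses. Each clause has at most three literals, and each variable occurs at most $d_0$ times.
\item The $R$-fold repetition of any accepted input extends to a satisfying assignment.
\item If an assignment violates at most $\beta\ell R$ clauses, its designated variables differ in at most $\delta\ell R$ places from the $R$-fold repetition of some accepted input.
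\end{enumerate}
\end{lemma}

\paragraph{Construction.}
Let $\Enc$ be an explicit binary linear code for the messages, of length $N_0$ and constant relative distance $\delta_0$~\cite{Jus72}. Let $C=[m]\times[k]$. We write a transcript as a string with two blocks of length $N_0$ for each coin $(j,b)$. The \emph{message block} holds $\Enc(M_j)$, and the \emph{echo block} holds $N_0$ copies of bit $b$ of $z_j$. A circuit of polynomial size recognizes the strings that represent accepted transcripts. Apply Lemma~\ref{lem:test} to it with $\delta=\delta_0/240$. After repetition, each block consists of $N=N_0R$ designated variables, and $\ell R=2N|C|$.

The graph $\Gamma$ is the usual conflict graph of $\psi$. Each variable $x$ has two adjacent vertices $x^0$ and $x^1$. Each clause has a clique with one vertex per literal, and that vertex is joined to the vertex $x^0$ or $x^1$ that falsifies the literal. So $V$ is partitioned into cliques, one for each variable and one for each clause. Let $Q$ be their number.

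The set $V_c$ contains both vertices of each variable in the message block of $c$, with $\alpha_w=3/8$. It also contains the vertex $x^0$ of each variable in the echo block of $c$, with $\alpha_w=1/2$. The game is $(d,N)$-bounded for a constant $d$, and $n=\Theta(N|C|)$. Put
\[
\tau=\frac Q2+\frac{N|C|}{48}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Suppose $\varphi$ is true. In round $j$, the player writes the message $M_j$ of Lemma~\ref{lem:protocol} into the message blocks of the coins $(j,1),\dots,(j,k)$, by marking one vertex per variable. She then reveals those coins, and their bits form $z_j$. At the end she extends the transcript to a satisfying assignment, marks the remaining variables accordingly, and marks one true literal in each clause. Then $|U|=Q$ and $e(U)=0$. In the sum in~\eqref{eq:payoff}, message variables contribute $0$, and each echo variable contributes $(1-r_c)/2$, which has mean $1/4$. So $\val\ge\tau$.

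Now suppose $\varphi$ is false, and fix a deterministic strategy. At any time, we read a variable $x$ as $0$ if $x^0$ is marked and as $1$ otherwise.

\emph{Step 1: every deviation is penalized.}
Let $F$ be $e(U)$ plus the number of the $Q$ cliques that end with no mark. A clique with $i\ge1$ marks contains at least $i-1$ edges of $U$. Hence
\[
|U|/2-e(U)\le Q/2-F/2.
\]
Call a variable \emph{irregular} if it does not end with exactly one mark. There are at most $F$ irregular variables. If a clause is violated, then its clique has no mark, or one of its variables has no mark, or one of its marked literals is adjacent to a marked variable vertex. So at most $d_0F$ clauses are violated.

Call a message variable \emph{late} if it has no mark when its coin $c$ is revealed. If the variable is regular, its contribution to the sum in~\eqref{eq:payoff} is $\one[\text{late}](3/8-r_c)$. If it is irregular, its contribution exceeds this expression by at most $3$. Being late is independent of $r_c$, so the expression has mean $-\Pr[\text{late}]/8$.

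Call an echo variable \emph{wrong} if its final value differs from $r_c$. If $x^0$ is marked before $c$ is revealed, the variable contributes $1/8$. Otherwise it contributes $(1-r_c)/2-\one[\text{wrong}]/2$. Which case occurs is independent of $r_c$, so its mean contribution is at most $1/4-\Pr[\text{wrong}]/8$.

Let $Z$ be $F$ plus the number of late or wrong variables. Adding these bounds shows that the expected payoff is at most $\tau-\E Z/96$. It remains to show that, for $\beta'=\min\{\beta/d_0,\delta\}$,
\begin{equation}\label{eq:Z}
\Pr\bigl[Z\le\beta'N|C|\bigr]\le1/2.
\end{equation}

\emph{Step 2: a play with few deviations is unlikely.}
Say that a coin is \emph{bound to} a message $M$ if, when the coin is revealed, its message block differs in fewer than $\delta_0N/2$ places from the repetition of $\Enc(M)$. By the distance of the code, a coin is bound to at most one message.

Suppose $Z\le\beta'N|C|$. By Lemma~\ref{lem:test}, the final designated variables differ in at most $2\delta N|C|$ places from the repeated string of an accepted transcript $(M_j,z_j)_{j\le m}$. Call a designated variable \emph{flawed} if it is in one of these places, or is irregular, late, or wrong. There are at most $3\delta N|C|$ flawed variables. Call a coin \emph{good} if its two blocks contain fewer than $\delta_0N/2$ of them. At most $6\delta|C|/\delta_0=mk/40$ coins are not good.

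A good coin $(j,b)$ is bound to $M_j$, because its unflawed message variables already have their final values when it is revealed. Its bit equals bit $b$ of $z_j$, because some echo variable is unflawed. At most $m/4$ rounds have more than $k/10$ coins that are not good. Lemma~\ref{lem:protocol} therefore gives a round $j$ and a set $I$ of $9k/10$ of its coins with the following property: all coins of $I$ are bound to the same message $M$, and their bits agree with some $z\in\Bad(M)$.

Fix $j$ and $I$. The only possible $M$ is determined just before the first coin of $I$ is revealed. At that time all bits of $I$ are still uniform. The property thus has probability at most $(2^{k/10}/m)\,2^{-9k/10}$. There are at most $m\binom{k}{k/10}\le m2^{k/2}$ pairs $(j,I)$, so the probability in~\eqref{eq:Z} is at most $2^{-3k/10}\le1/2$.
\end{proof}

\section{PSPACE-Hardness of Approximation}\label{sec:reduction}

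We now reduce a $(d,N)$-bounded marking game to Pandora's problem with nonobligatory inspection. Section~\ref{sec:instance} describes the instance, and Section~\ref{sec:accounting} derives two formulas that hold for every policy. Sections~\ref{sec:upper} and~\ref{sec:lower} use them to bound $\OPT$ from above and from below. Throughout, $O(\cdot)$ hides constants that depend only on $d$.

\subsection{The Instance}\label{sec:instance}

Let $\rho\in(0,1/2]$ be rational, let $\Delta=\rho^2/3$, and let $\theta\in(0,\Delta]$ be rational. Put
\[
p=\frac{\Delta}{4N},\qquad \eta=\frac{\theta}{6N^2},\qquad
u_w=\theta\Delta\Bigl(\deg_\Gamma(w)-\frac12+\frac{1-\alpha_w}{12}\Bigr),
\]
where the last fraction is omitted if $w$ is not linked. The multigraph has vertex set $V\cup\{o\}\cup\{t_c:c\in C\}$, and we call $o$ the root. Its boxes are listed below. Each has the stated value with the stated probability, and value $0$ otherwise.

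\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\hline
Box & Location & Value & Probability & Cost\\
\hline
switch of $w\in V$ & $wo$ & $2/\rho$ & $\rho$ & $(1-\rho)(1+u_w)$\\
lottery of $w\in V$ & $wt_c$ if $w\in V_c$; $wo$ if unlinked & $2/p$ & $p$ & $1$\\
edge glue & $6N^2$ copies on each edge of $\Gamma$ & $4N$ & $\eta$ & $\eta(4N-1-\Delta)$\\
root glue & $N^2$ copies on $wo$, for linked $w$ & $4N$ & $\eta$ & $\eta(4N-1-\Delta)$\\
coin box of $c$ & $t_co$ & $4N$ & $1/2$ & $N/4$\\
floor of $c$ & $t_co$ & $2N$ & $1$ & $0$\\
\hline
\end{tabular}
\end{center}

Switches and lotteries have mean $2$. A glue box has mean at most $1/N$, and the expected number of lucky glue boxes at a vertex of $V$ is $O(\theta)$. Let $B_0=3n+\frac{11}4N|C|$.

\begin{proposition}\label{prop:sandwich}
The instance satisfies
\[
B_0+(1-\rho)\theta\Delta\,\val-O(\theta^2n+n/N)\ \le\ \OPT\ \le\ B_0+\theta\Delta\,\val+O(\theta^2n+n/N).
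\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Apply the proposition to the game of Theorem~\ref{thm:game}, with a constant $\rho\le\eps_0/4$. Choose the constant $\theta$ small enough, and pad $\varphi$ so that $N$ is large enough, that the error terms are at most $\theta\Delta\eps_0n/8$. Let $t=B_0+\theta\Delta(\tau-3\eps_0n/8)$, so that $1\le t\le7n$. If $\varphi$ is true, then $\OPT\ge t$, since $\rho\,\val\le\eps_0n/4$. If $\varphi$ is false, then $\OPT\le t-\theta\Delta\eps_0n/2$. The theorem follows with $\eps=\theta\Delta\eps_0/14$.
\end{proof}

\subsection{Accounting for Costs}\label{sec:accounting}

Fix a policy. We say that it \emph{marks} $w$ when it opens the switch of $w$ and finds it unlucky. Let $U$ be the set of marked vertices. The policy \emph{reveals} $c$ when it opens the coin box of $c$, or at the very end if it never does. Let $r_c$ indicate that this box is lucky. In this way the policy plays the marking game, with the values of the other boxes as private randomness. The expected payoff~\eqref{eq:payoff} of this play is at most $\val$.

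At the end of a run, let $S$ be the set of successful glue boxes and $J$ the set of successful lotteries. The set $\K$ of \emph{candidates} consists of $S$, the switches of unmarked vertices, and the unopened lotteries. Every candidate has worth at least $2$.

A coin $c$ is \emph{bridged} once some $w\in V_c$ has both a successful root glue box and a successful lottery. These two boxes form a path from $o$ to $t_c$. Let $b_c^-$ and $b_c^+$ indicate that $c$ first becomes bridged before and after it is revealed, respectively, and let $b_c=b_c^-+b_c^+$. Let $I_c$ indicate that the coin box is opened. The better of the two boxes on $t_co$ has worth $P_c=2N(1+I_cr_c)$. Define
\[
\Lambda=n+\sum_{e\in\K}(v_e-1)+\sum_{e\in J}v_e+\sum_{c}P_c(1-b_c),
\qquad
X_c=P_c(1-b_c)-\frac N4I_c .
\]
We will see that, up to small errors, $\Lambda$ bounds the worth of the selected forest, and that a well-behaved policy attains it.

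\begin{lemma}\label{lem:accounting}
Every policy satisfies
\begin{align}
\E[\Lambda-\text{\rm total cost}]&=3n-\sum_wu_w\Pr[w\in U]+\Delta\,\E|S|+\sum_c\E X_c,\label{eq:identity}\\
\E X_c&\le\tfrac{11}4N-2N\,\E\bigl[\tfrac{11}8b_c^-+(1+r_c)b_c^+\bigr].\label{eq:coin}
\end{align}
Equality holds in~\eqref{eq:coin} if $I_c=1-b_c^-$ in every run.
\end{lemma}

\begin{proof}
We compute the contribution of each box to $\Lambda$, net of its cost. An unopened switch contributes $1$. An opened switch contributes in expectation
\[
\rho(2/\rho-1)-(1-\rho)(1+u_w)=1-(1-\rho)u_w,
\]
and it marks $w$ with probability $1-\rho$. A lottery contributes $1$ in expectation whether or not it is opened. An opened glue box contributes $\eta\Delta$ in expectation and succeeds with probability $\eta$. This proves~\eqref{eq:identity}.

Since $b_c^+=1$ implies $I_c=1$, we have
\[
X_c=2N(1-b_c)-2Nr_cb_c^++2Nr_cI_c(1-b_c^-)-\tfrac N4I_c .
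\]
The variable $I_c(1-b_c^-)$ is independent of $r_c$. So the last two terms together have mean $\E[NI_c(1-b_c^-)-\frac N4I_c]\le\frac34N(1-\E b_c^-)$, with equality if $I_c=1-b_c^-$. This proves~\eqref{eq:coin}.
\end{proof}

\subsection{From Policies to Strategies}\label{sec:upper}

Fix a deterministic policy, and let $T$ be the forest that it selects. A \emph{cluster} is a connected component of $V$ under the successful edge glue. Each candidate belongs to the cluster that contains its endpoints in $V$. A cluster is \emph{unbalanced} if its number of candidates differs from its number of vertices. Let $D$ be the number of unbalanced clusters. The first lemma shows that each of them costs the policy a unit of value.

\begin{lemma}\label{lem:forest}
In every run, $\sum_{e\in T}v_e\le\Lambda-D+O(n/N)$.
\end{lemma}

\begin{proof}
The forest has at most $2n$ edges, so its unopened glue boxes are worth at most $2n/N$ in total. Its other boxes of positive worth lie in $\K$, in $J$, or on the pairs $t_co$. For each bridged coin, $T$ omits a side of the triangle formed by the bridge and $t_co$. These triangles are edge-disjoint, and both boxes of a bridge have worth at least $P_c$. Therefore
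\[
\sum_{e\in T\cap\K}(v_e-2)+\sum_{e\in T\cap J}v_e+\sum_{c:\,T\text{ uses }t_co}P_c
\ \le\ \sum_{e\in\K}(v_e-2)+\sum_{e\in J}v_e+\sum_cP_c(1-b_c)+2|C|.
\]
Since $|C|\le n/N$, the worth of $T$ is at most $\Lambda-(n+|\K|-2|T\cap\K|)+O(n/N)$.

Identify all vertices $t_c$ with $o$. This lowers the rank of any set of edges by at most $|C|$. Afterwards, the $k_i$ candidates of a cluster with $s_i$ vertices have rank at most $\min\{s_i,k_i\}$. So $|T\cap\K|\le|C|+\sum_i\min\{s_i,k_i\}$, and
\[
n+|\K|-2|T\cap\K|\ \ge\ \sum_i|s_i-k_i|-2|C|\ \ge\ D-2|C|.\qedhere
\]
\end{proof}

The next lemma shows that this loss outweighs any gain from opening glue boxes at the wrong time. Call a successful glue box $g$ \emph{proper} if
\begin{enumerate}
\item[(i)] no other glue box that shares an endpoint in $V$ with $g$ is lucky;
\item[(ii)] some endpoint of $g$ was already marked when $g$ was opened; and
\item[(iii)] if $g$ is root glue at $w$, then the lottery of $w$ is opened, and this happens after $g$ is opened.
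\end{enumerate}
Let $S'\subseteq S$ be the set of proper boxes.

\begin{lemma}\label{lem:proper}
$\Delta\,\E|S\setminus S'|\le\E D+O(\theta^2n)$.
\end{lemma}

\begin{proof}
The expected number of lucky glue boxes that violate (i) is $O(\theta^2n)$.

Let $A$ count the successful boxes that violate (ii). Let $A'$ count those among them for which every endpoint in $V$ has a lucky switch. When a box is opened in violation of (ii), each of these at most two switches is unopened or known to be lucky. So $\E A'\ge\rho^2\E A$. If a box counted by $A'$ satisfies (i), its endpoints in $V$ form a cluster. The candidates of that cluster include the box itself and one switch per vertex, so the cluster is unbalanced. Different boxes give different clusters. Hence $\E A\le(\E D+O(\theta^2n))/\rho^2$.

It remains to count root glue boxes $g$, at a vertex $w$, that satisfy (i) and (ii) but not (iii). For these, $\{w\}$ is a cluster. If the lottery of $w$ is never opened, this cluster has two candidates, so there are at most $D$ such boxes.

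For the other case, let $A_g$ be the event that $g$ is opened when $w$ is marked and its lottery is already open, and that no other glue box at $w$ is lucky. This event is independent of the luck of $g$. If it occurs and $g$ is unlucky, then $\{w\}$ is a cluster with no candidate. Summing over the $N^2$ root glue boxes at $w$,
\[
\sum_g\Pr[A_g,\ g\text{ lucky}]=\frac{\eta}{1-\eta}\sum_g\Pr[A_g,\ g\text{ unlucky}]\le\Pr[\{w\}\text{ is an unbalanced cluster}].
\]
So this case contributes at most $\E D$. The lemma follows from $\Delta(\rho^{-2}+2)\le1$.
\end{proof}

We next compute the value of a proper root glue box. Say that $w\in V_c$ \emph{fires} if its lottery is opened at a time when $w$ is marked and has a successful root glue box. Let $F_w$ indicate this event. Let $R_w$ be the number of proper root glue boxes at $w$. By (i)--(iii), $R_w\le F_w$. Let $Y_c$ be the number of $w\in V_c$ that have a lucky lottery and a lucky root glue box. By independence,
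\begin{equation}\label{eq:pairs}
\E[Y_c(Y_c-1)]\le(3N\cdot N^2\eta\cdot p)^2\le\theta^2\Delta^2.
\end{equation}

\begin{lemma}\label{lem:link}
For every coin $c$,
\[
\E X_c+\Delta\sum_{w\in V_c}\E R_w\ \le\ \frac{11}4N+\frac{\theta\Delta}{12}\,\E\sum_{w\in U\cap V_c}(1-\lambda_w)+O(\theta^2N).
\]
\end{lemma}

\begin{proof}
Let $\lambda'_w=3/8$ if $w$ is marked and its lottery is open when $c$ is revealed, and let $\lambda'_w=r_c$ otherwise. In every run,
\[
\tfrac{11}8b_c^-+(1+r_c)b_c^+\ \ge\ \sum_{w\in V_c}F_w\,\one[\text{lottery of $w$ lucky}]\,(1+\lambda'_w)-2Y_c(Y_c-1).
\]
Indeed, the sum is at most $2Y_c$, which settles the cases $Y_c\ne1$. If $Y_c=1$ and the term of $w$ is nonzero, then $c$ becomes bridged exactly when $w$ fires, and the two sides are equal.

The product $F_w(1+\lambda'_w)$ is determined before the lottery of $w$ is seen. Since $2Np=\Delta/2$, inequalities~\eqref{eq:coin} and~\eqref{eq:pairs} give
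\[
\E X_c\le\tfrac{11}4N-\tfrac\Delta2\sum_{w\in V_c}\E[F_w(1+\lambda'_w)]+O(\theta^2N).
\]
Because $R_w\le F_w$, it now suffices to prove
\begin{equation}\label{eq:Rw}
\E[R_w(1-\lambda'_w)]\le\tfrac\theta6\,\E\bigl[\one[w\in U](1-\lambda_w)\bigr].
\end{equation}

For a root glue box $g$ at $w$, let $E_g$ be the event that $w$ becomes marked while $g$ is unopened. Then $R_w\le\sum_g\one[E_g,\ g\text{ lucky}]$. For a marked $w$, the numbers $\lambda_w$ and $\lambda'_w$ differ only if, when $c$ is revealed, $w$ is marked and its lottery is closed. In that case $\lambda_w=3/8$ and $\lambda'_w=r_c$. The intersection of this event with $E_g$ and with the luck of $g$ is independent of $r_c$, and $\E r_c\ge3/8$. Thus
\[
\E\bigl[\one[E_g,\ g\text{ lucky}](1-\lambda'_w)\bigr]
\le\E\bigl[\one[E_g,\ g\text{ lucky}](1-\lambda_w)\bigr]
=\eta\,\E\bigl[\one[E_g](1-\lambda_w)\bigr].
\]
The equality holds because $\lambda_w$ is known when $w$ is marked, and on $E_g$ the box $g$ is unopened at that time. Summing over $g$ and using $N^2\eta=\theta/6$ gives~\eqref{eq:Rw}.
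\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:sandwich}]
By~\eqref{eq:identity} and Lemmas~\ref{lem:forest} and~\ref{lem:proper}, the expected utility is at most
\[
3n-\sum_wu_w\Pr[w\in U]+\Delta\,\E|S'|+\sum_c\E X_c+O(\theta^2n+n/N).
\]
By (ii), the expected number of proper glue boxes on an edge of $\Gamma$ is at most $\theta$ times the probability that the edge meets $U$. The number of edges that meet $U$ is $\sum_{w\in U}\deg_\Gamma(w)-e(U)$. With Lemma~\ref{lem:link}, and up to the same error, the expected utility is therefore at most
\begin{equation}\label{eq:total}
B_0+\E\Bigl[-\sum_{w\in U}u_w+\theta\Delta\Bigl(\sum_{w\in U}\deg_\Gamma(w)-e(U)+\frac1{12}\sum_{w\in U\text{ linked}}(1-\lambda_w)\Bigr)\Bigr].
\end{equation}
By the choice of $u_w$, the expression in square brackets is $\theta\Delta$ times the payoff~\eqref{eq:payoff}. Its mean is at most $\theta\Delta\,\val$.
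\end{proof}

\subsection{From Strategies to Policies}\label{sec:lower}

Fix an optimal deterministic strategy for the marking game. We may assume that it reveals every coin before it stops. The policy has three stages.
\begin{enumerate}
\item Simulate the strategy. When it marks $w$, open the switch of $w$. If the switch is unlucky and $w$ is linked, open root glue boxes at $w$ until one succeeds or none is left. If one succeeds, open the lottery of $w$ at once. When the strategy reveals a coin $c$ that is not bridged, open the coin box and report $r_c$. If $c$ is bridged, leave the box closed and report a fresh fair bit.
\item Consider the edges of $\Gamma$ in turn. If an edge has an endpoint in $U$ and neither endpoint has a successful glue box, open its glue boxes until one succeeds or none is left.
\item In each cluster that lies inside $U$ and has no successful root glue, leave one lottery closed. Open all other remaining lotteries.
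\end{enumerate}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:sandwich}]
We first exhibit a forest whose worth is close to $\Lambda$. Each cluster is a single vertex, or a pair joined by one glue box. Exactly one candidate leaves each cluster; call it the \emph{anchor}. So $|\K|=n$, and $\K$ together with the better box on each pair $t_co$ is a spanning tree.

Now insert the successful lotteries one at a time. A lottery that is part of a bridge for $c$ replaces the box on $t_co$. Any other lottery replaces the anchor of its cluster, which has worth at most $2/\rho$. If the box to be replaced is already gone, we leave the lottery out. The result is again a spanning tree. Its worth falls short of $\Lambda$ only by the replaced anchors and the omitted lotteries. By~\eqref{eq:pairs}, the expected shortfall is at most
\[
\frac2\rho\,np+\frac2p\bigl(|C|\theta^2\Delta^2+np^2\bigr)=O(\theta^2n+n/N).
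\]

It remains to evaluate~\eqref{eq:identity}. Let $U^*$ and $\lambda_w$ refer to the simulated play. Conditioned on the values of all switches, lotteries, and glue boxes, the reported bits are independent and fair. So the simulated play has expected payoff $\val$ and is independent of those values. In particular $\Pr[w\in U]=(1-\rho)\Pr[w\in U^*]$.

An edge of $\Gamma$ receives a successful glue box whenever it meets $U$, has a lucky glue box, and its endpoints have no lucky glue box elsewhere. This has probability at least $(1-\rho)\theta\Pr[\text{the edge meets }U^*]-O(\theta^2)$.

A linked vertex receives a successful root glue box exactly when it fires. Given the simulated play, each linked $w\in U^*$ fires with probability $(1-\rho)\theta/6-O(\theta^2)$. Equality holds in~\eqref{eq:coin}, and $c$ becomes bridged only when some $w\in V_c$ fires and its lottery succeeds. A union bound gives
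\[
\E X_c+\Delta\sum_{w\in V_c}\E F_w\ \ge\ \tfrac{11}4N+\tfrac\Delta2\sum_{w\in V_c}\E[F_w(1-\lambda_w)].
\]
So, up to $O(\theta^2n)$, the right side of~\eqref{eq:identity} is at least $B_0$ plus $1-\rho$ times the expectation in~\eqref{eq:total}, taken for the simulated play. That expectation is $\theta\Delta\,\val$.
\end{proof}

\section{The Dichotomy}\label{sec:dichotomy}

This section proves part~2 of Theorem~\ref{thm:dichotomy}; the argument for part~1 is recalled in Appendix~\ref{app:intro}. We first turn any violation of Whittle's condition into a tie between two local policies, and then use that tie to encode Max-Cut.

\subsection{Forks}

A state is \emph{indifferent at $y$} if, in the local problem that starts from it, quitting immediately is optimal and so is some policy that selects the box with positive probability.

\begin{definition}[fork]
A rational $y>0$ is a fork of a box $G$ if $f_G$ is not differentiable at $y$ and no state of $G$ is indifferent at $y$.
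\end{definition}

Several boxes on parallel edges behave as one box, which we call a \emph{bundle}. Its actions are those of its components. In addition, for each component in a terminal state, it has a free action leading to a terminal state with that component's value.

\begin{lemma}\label{lem:fork}
If $B$ violates Whittle's condition, some bundle consisting of $B$ and ordinary boxes has a fork.
\end{lemma}

\begin{proof}
Write $f=f_B$ and $f^\pi=f_B^\pi$. Choose rationals $0=y_0<y_1<\dots<y_k$ such that $y_k$ exceeds all values of $B$, and $f$ and all $f^\pi$ are affine between consecutive points. On $[y_k,\infty)$ all these functions equal the identity. Let $j$ be the least index such that some $f^\pi$ agrees with $f$ on $[y_j,\infty)$. By assumption $j\ge1$.

A deterministic policy that selects with positive probability has utility $y$ against outside option $y$ for at most one $y$. So we can choose a rational $y^*\in(y_{j-1},y_j)$ at which no state of $B$ is indifferent.

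\emph{Step 1: finding a tie.} For $s\in[0,1]$ let
\[
\Phi_\pi(s,y)=(1-s)f^\pi(y)+\frac{s}{k-j+1}\sum_{i=j}^kf^\pi(y_i).
\]
A commitment maximizes $\Phi_\pi(1,y^*)$ exactly when $f^\pi=f$ on $[y_j,\infty)$. Such a commitment cannot also maximize $\Phi_\pi(0,y^*)$, since then $f^\pi=f$ on $[y_{j-1},\infty)$. Hence the convex function $s\mapsto\max_\pi\Phi_\pi(s,y^*)$ is not affine. Let $s^*\in(0,1)$ be its last breakpoint. Let $b$ be a maximizer on $[s^*,1]$, and let $a$ be a maximizer on the preceding piece. Then
\[
f^a(y^*)>f^b(y^*)\qquad\text{and}\qquad f^a(y_j)\le f(y_j)=f^b(y_j).
\]
So $f^a$ and $f^b$ have different slopes at $y^*$. It follows that $F(y)=\max_\pi\Phi_\pi(s^*,y)$ is not differentiable at $y^*$.

\emph{Step 2: realizing $F$.} Let $G$ be the bundle of $B$ with one ordinary box for each $i\in\{j,\dots,k\}$. Box $i$ has value $y_i+L$ with probability $p_i$, value $0$ otherwise, and cost $p_iL$. Choose the $p_i$ so that each $i$ is the largest lucky index with probability $s^*/(k-j+1)$. We claim that for large $L$, $f_G=F$ on $(y_{j-1},y_j)$. Fix $y$ in this interval. Let $Y=y_i$ if $i$ is the largest lucky index, and $Y=y$ if there is none. Then $F(y)=\max_\pi\E f^\pi(Y)$.

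The expected utility of a policy does not change if we regard box $i$ as free, give it value $y_i$ when it succeeds, and charge $L$ for every success that is not selected. There are finitely many deterministic policies. So for large $L$, uniformly in $y$, an optimal deterministic policy never incurs this charge, and we may assume that it stops at its first success. Until that time, its action in $B$ is determined by the history of $B$. It therefore follows a commitment $\pi$. Conditioned on the luck of the ordinary boxes, it is a policy for the chain $\pi$ that receives at most $Y$ when it does not select $B$. Hence $f_G(y)\le F(y)$.

Conversely, fix $\pi$. Against an outside option $y'$, it is optimal to run the chain and quit at the first state whose local value equals $y'$. The local value minus $y'$ is nonincreasing in $y'$, so the rule for a smaller outside option quits no earlier. For $i=k,k-1,\dots,j$, continue the chain under the rule for $y_i$. When that rule would quit, open box $i$ and select it if it succeeds. If all these boxes fail, finish with the rule for $y$. Given $Y$, this policy runs the chain by the optimal rule for $Y$, and it never incurs the charge. Its utility is $\E f^\pi(Y)$. This proves the claim.

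\emph{Step 3: no state of $G$ is indifferent at $y^*$.} No terminal value of $G$ equals $y^*$. In a nonterminal state where some ordinary box is unopened or successful, the local value exceeds $y^*$, because $y_i>y^*$. In the remaining states all ordinary boxes have failed, and indifference would imply indifference of a state of $B$.
\end{proof}

\subsection{Reducing Max-Cut to a Fork}

Together with Lemma~\ref{lem:fork}, the following proposition proves part~2 of Theorem~\ref{thm:dichotomy}.

\begin{proposition}\label{prop:maxcut}
Let $G$ have a fork. Then there are two ordinary boxes such that, on graphic instances made of copies of $G$ and of these two boxes, it is NP-hard to approximate $\OPT$ within some constant factor.
\end{proposition}

\begin{proof}
Let $y$ be the fork. In this proof, $O(\cdot)$ hides constants that depend only on $G$ and $y$.

\emph{The local problem at $y$.}
Call a state \emph{live} if its local value exceeds $y$, and \emph{dead} otherwise. A \emph{move} is an action, a selection, or a decision to quit. The \emph{regret} of a move is the local value of the state, minus the utility of making that move and then continuing optimally. Let $\gamma>0$ be the least positive regret. Let $h$ be the largest number of actions in a run of $G$, let $p_0$ be its least positive transition probability, and put $\rho=p_0^h$. Call a run \emph{clean} if all its moves have regret zero. We use two facts.
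\begin{itemize}
\item At a live state, an action of regret zero leads to a live state with probability at least $p_0$. This holds because costs are nonnegative.
\item A clean run quits if and only if it visits a dead state. Indeed, quitting at a live state has positive regret, and a clean run from a dead state to a selection would make that state indifferent.
\end{itemize}
Let $q_0$ and $q_1$ be the least and greatest quitting probabilities of optimal policies. They differ because $f_G$ is not differentiable at $y$. Put $\mu=(q_0+q_1)/2$ and $r=(q_1-q_0)/2>0$.

\emph{The instance.}
Let $H$ be a cubic graph on $\nu$ vertices. For a small rational constant $\theta>0$, set
\[
\Delta=\gamma\rho^2/4,\qquad K=\lceil\theta^{-2}\rceil,\qquad \eta=\theta/K,\qquad \ell=y-3(1-\mu)\theta\Delta>0.
\]
Replace each vertex $a$ of $H$ by a group of $K$ vertices, for a total of $n=\nu K$, and add a root. Join each of the $n$ vertices to the root by a copy of $G$ and by a free box of sure value $\ell$. For each edge of $H$, join each vertex of one group to each vertex of the other by a \emph{link}. A link is an ordinary box of cost $\eta\gamma$, whose value is $\ell+\Delta+\gamma$ with probability $\eta$ and $0$ otherwise. Define
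\[
\Psi(x)=\sum_{ab\in E(H)}\bigl(\mu^2-(x_a-\mu)(x_b-\mu)\bigr).
\]
This function is multilinear, so its maximum on $[q_0,q_1]^\nu$ is attained at a corner and equals
\[
\Psi^*=(\mu^2-r^2)|E(H)|+2r^2\,\mathrm{maxcut}(H).
\]
We will show that
\begin{equation}\label{eq:cut}
\OPT=nf_G(y)+K\theta\Delta\Psi^*\pm O(\theta^2n).
\end{equation}
For some constant $\eps_1>0$, it is NP-hard to approximate the maximum cut of a cubic graph within an additive error $\eps_1\nu$~\cite{BK99}. Since $\OPT=\Theta(n)$, equation~\eqref{eq:cut} proves the proposition for small enough $\theta$.

For any policy, let $\xi_u$ indicate that the copy of $G$ at $u$ is not selected, and let $x_a$ be the average of $\xi_u$ over group $a$. Since $H$ is cubic,
\begin{equation}\label{eq:quadratic}
\Delta\eta\sum_{\text{links }uv}\max\{\xi_u,\xi_v\}-(y-\ell)\sum_u\xi_u=K\theta\Delta\,\Psi(x).
\end{equation}
Let $S$ be the set of successful links. The expected cost paid for links is $\gamma\E|S|$.

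\emph{Lower bound.}
Take a maximum cut. Run an optimal local policy in each copy of $G$, with quitting probability $q_0$ on one side of the cut and $q_1$ on the other. Then consider the links in turn. Open a link if one of its endpoints has quit and no adjacent link has succeeded. Select the copies that did not quit, the successful links, and $\sum_u\xi_u-|S|$ sure boxes that complete a spanning tree. The expected utility is
\[
nf_G(y)-(y-\ell)\,\E\sum_u\xi_u+\Delta\,\E|S|.
\]
A link $uv$ succeeds with probability at least $\eta(\E\max\{\xi_u,\xi_v\}-6\theta)$. The $x_a$ are independent, so $\E\Psi(x)=\Psi^*$. Now~\eqref{eq:quadratic} gives the lower bound in~\eqref{eq:cut}.

\emph{Upper bound.}
Fix a policy, and let $T$ be its forest. Its actions in a copy of $G$, followed by selecting or quitting, form a run of the local problem. The expected local utility of this run is $f_G(y)$ minus its expected total regret. Let $D$ be the number of copies whose runs are not clean. The forest has at most $\sum_u\xi_u$ edges outside the copies of $G$, and each of them has worth at most $\ell$ unless it is in $S$. So the expected utility is at most
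\begin{equation}\label{eq:regret}
nf_G(y)+\E\Bigl[-(y-\ell)\sum_u\xi_u+\Delta|S|-\gamma|S\setminus T|-\gamma D\Bigr].
\end{equation}

Call a link \emph{early} if it is opened before either of its endpoints has visited a dead state. Any other opened link $uv$ has $\max\{\xi_u,\xi_v\}=1$ or an endpoint that is not clean. Each vertex has $3K$ links, so the expected number of successes that are not early is at most
\[
\eta\,\E\sum_{\text{links }uv}\max\{\xi_u,\xi_v\}+3\theta\,\E D.
\]
Now condition on the history up to the success of an early link. With probability at least $\rho^2$, every later action of regret zero at a live state of its two endpoints leads to a live state. In that event, either an endpoint is not clean, or both copies are selected and the link is not in $T$. The expected number of lucky links adjacent to another lucky link is $O(\theta^2n)$. So the expected number of early successes is at most
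\[
\rho^{-2}\bigl(\E|S\setminus T|+\E D+O(\theta^2n)\bigr).
\]
Substitute both bounds in~\eqref{eq:regret} and use~\eqref{eq:quadratic}. For $\theta\le1/3$, the expected utility is at most
\begin{equation}\label{eq:almost}
nf_G(y)+K\theta\Delta\,\E\Psi(x)-\tfrac\gamma2\,\E D+O(\theta^2n).
\end{equation}

It remains to show that $x$ is close to $[q_0,q_1]^\nu$. For each copy, track the greatest quitting probability of an optimal policy from its current state. Set this number to $1$ after quitting and to $0$ after selecting, but freeze it just before the first move of positive regret. It is a supermartingale that starts at $q_1$, and it ends at $\xi_u$ if the run is clean. Its sum over a group has at most $Kh$ random increments, each of conditional variance at most $1$. So the expected positive part of the final sum minus $Kq_1$ is at most $\sqrt{Kh}$. The least quitting probability gives the symmetric bound at $q_0$. Hence
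\[
K\sum_a\E\,\mathrm{dist}(x_a,[q_0,q_1])\le2\nu\sqrt{Kh}+2\,\E D=O(\theta n)+2\,\E D.
\]
On $[0,1]^\nu$, the function $\Psi$ is $3$-Lipschitz in each coordinate. Therefore
\[
K\theta\Delta\,\E\Psi(x)\le K\theta\Delta\Psi^*+6\theta\Delta\,\E D+O(\theta^2n).
\]
Since $6\theta\Delta\le\gamma/2$, the bound~\eqref{eq:almost} gives the upper bound in~\eqref{eq:cut}.
\end{proof}

\begin{corollary}\label{cor:mst}
Suppose the searcher must select a spanning tree, with nonobligatory inspection, and minimizes the total price of its edges plus the inspection costs. It is NP-hard to approximate the optimal expected cost within some constant factor, even with three fixed types of boxes.
\end{corollary}

\begin{proof}
Let $G$ be the box with nonobligatory inspection that has cost $1/2$ and value $0$ or $4$ with equal probability. Then $f_G(y)=\max\{2,(3+y)/2,y\}$, and $1$ is a fork. The proof of Proposition~\ref{prop:maxcut} remains valid if the other boxes may also be selected unopened, since for small $\theta$ their means are at most $\ell$. Replace each value $v$ by the price $v_{\max}-v$, where the constant $v_{\max}$ is the largest value. Every forest extends to a spanning tree without losing value or opening more boxes. So the optimal cost is $v_{\max}n-\OPT=O(n)$, and~\eqref{eq:cut} gives an NP-hard gap of $\Omega(n)$.
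\end{proof}

\begin{thebibliography}{BGHSV06}
\small

\bibitem[ACY22]{ACY22} G.~Arnon, A.~Chiesa, and E.~Yogev. Hardness of approximation for stochastic problems via interactive oracle proofs. In \emph{CCC}, 2022.

\bibitem[AJS26]{AJS26} A.~Aouad, J.~Ji, and Y.~Shaposhnik. The Pandora's box problem with sequential inspections. \emph{Operations Research}, 2026.

\bibitem[BC23]{BC23} H.~Beyhaghi and L.~Cai. Pandora's problem with nonobligatory inspection: Optimal structure and a PTAS. In \emph{STOC}, 2023.

\bibitem[BFLL20]{BFLL20} S.~Boodaghians, F.~Fusco, P.~Lazos, and S.~Leonardi. Pandora's box problem with order constraints. In \emph{EC}, 2020.

\bibitem[BGHSV06]{BGHSV06} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[BHL26]{BHL26} H.~Beyhaghi, T.~Han, and A.~Luqman. Multi-selection Pandora's problem with nonobligatory inspection: A PTAS and a structural separation. arXiv:2612.07825, 2026.

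\bibitem[BK99]{BK99} P.~Berman and M.~Karpinski. On some tighter inapproximability results. In \emph{ICALP}, 1999.

\bibitem[BK19]{BK19} H.~Beyhaghi and R.~Kleinberg. Pandora's problem with nonobligatory inspection. In \emph{EC}, 2019.

\bibitem[BLW25]{BLW25} R.~Bowers, E.~Lindgren, and B.~Waggoner. Combinatorial Markov search. arXiv:2502.08976, 2025.

\bibitem[CCD25]{CCD25} S.~Chawla, D.~Christou, and T.~Dang. Commitment gap via correlation gap. arXiv:2508.20246, 2025.

\bibitem[CCHS24]{CCHS24} S.~Chawla, D.~Christou, A.~Harlev, and Z.~Scully. Combinatorial selection with costly information. arXiv:2412.03860, 2024.

\bibitem[CFLS97]{CFLS97} A.~Condon, J.~Feigenbaum, C.~Lund, and P.~Shor. Random debaters and the hardness of approximating stochastic functions. \emph{SIAM J. Comput.}, 26(2), 1997.

\bibitem[Dov18]{Dov18} L.~Doval. Whether or not to open Pandora's box. \emph{J. Economic Theory}, 175, 2018.

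\bibitem[DP24]{DP24} I.~DeHaan and K.~Pashkovich. Matroid Bayesian online selection. arXiv:2406.00224, 2024.

\bibitem[DR06]{DR06} I.~Dinur and O.~Reingold. Assignment testers: Towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[FLL23]{FLL23} H.~Fu, J.~Li, and D.~Liu. Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. In \emph{STOC}, 2023.

\bibitem[GJSS19]{GJSS19} A.~Gupta, H.~Jiang, Z.~Scully, and S.~Singla. The Markovian price of information. In \emph{IPCO}, 2019.

\bibitem[Gla82]{Gla82} K.~D. Glazebrook. On a sufficient condition for superprocesses due to Whittle. \emph{J. Applied Probability}, 19(1), 1982.

\bibitem[GMS08]{GMS08} S.~Guha, K.~Munagala, and S.~Sarkar. Information acquisition and exploitation in multichannel wireless networks. arXiv:0804.1724, 2008.

\bibitem[Jus72]{Jus72} J.~Justesen. A class of constructive asymptotically good algebraic codes. \emph{IEEE Trans. Information Theory}, 18(5), 1972.

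\bibitem[KWW16]{KWW16} R.~Kleinberg, B.~Waggoner, and E.~G. Weyl. Descending price optimally coordinates search. In \emph{EC}, 2016.

\bibitem[PPSW21]{PPSW21} C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. In \emph{EC}, 2021.

\bibitem[PY91]{PY91} C.~Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.}, 43(3), 1991.

\bibitem[SD24]{SD24} Z.~Scully and L.~Doval. Local hedging approximately solves Pandora's box problems with nonobligatory inspection. arXiv:2410.19011, 2024.

\bibitem[Sha92]{Sha92} A.~Shamir. IP = PSPACE. \emph{J. ACM}, 39(4), 1992.

\bibitem[She92]{She92} A.~Shen. IP = PSPACE: Simplified proof. \emph{J. ACM}, 39(4), 1992.

\bibitem[Sin18]{Sin18} S.~Singla. The price of information in combinatorial optimization. In \emph{SODA}, 2018.

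\bibitem[Wei79]{Wei79} M.~L. Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3), 1979.

\bibitem[Whi80]{Whi80} P.~Whittle. Multi-armed bandits and the Gittins index. \emph{J. Royal Statistical Society B}, 42(2), 1980.

\end{thebibliography}

\appendix

\section{Missing Proofs of Section~\ref{sec:intro}}\label{app:intro}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Consider an instance and a number $t$ from Theorem~\ref{thm:pspace}. Merlin sends a circuit that maps each history to the next step. An illegal step is read as stopping and selecting nothing. The utility of every run is polynomially bounded in absolute value, so Arthur can estimate the circuit's expected utility within $\eps t/8$ by sampling. He accepts if the estimate is at least $(1-3\eps/4)t$. If $\OPT\ge t$, some circuit achieves $(1-\eps/2)t$. If $\OPT\le(1-\eps)t$, no circuit achieves more than $(1-\eps)t$. So $\mathrm{PSPACE}\subseteq\mathrm{MA}$. Under the second assumption, Arthur can run the policy without Merlin.
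\end{proof}

\begin{proof}[Proof of part~1 of Theorem~\ref{thm:dichotomy}]
We recall the argument of~\cite{Whi80,CCHS24}. The local value of a state $s$ is convex in $y\ge0$, has slopes in $[0,1]$, and equals $y$ for large $y$. So it equals $\E\max\{W_s,y\}$ for a nonnegative random variable $W_s$. Give each box an independent weight $W_s$ according to its current state, and let $\Phi$ be the expected maximum weight of an independent set.

As a function of the weight $w$ of one element that is not a loop, the maximum weight has the form $a+\max\{w,y\}$, where $a$ and $y\ge0$ depend on the other weights. By the Bellman inequality for the local problem, no action increases $\Phi$ in expectation by more than its cost. Also $\Phi$ is at least the value of any feasible selection. Hence $\OPT$ is at most the initial value of $\Phi$. When all boxes are Markov chains, the greedy index policy attains this bound on every matroid~\cite{GJSS19,CCHS24}. Replacing $B$ by a commitment with $f_B^\pi=f_B$ leaves the bound unchanged, so the index policy for the committed instance is optimal.
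\end{proof}

\section{Missing Proofs of Section~\ref{sec:game}}\label{app:game}

\begin{proof}[Proof of Lemma~\ref{lem:protocol}]
We use the following form of the arithmetization in~\cite{Sha92,She92}. Over any finite field $\mathbb F$, the formula $\varphi$ defines polynomials $P_0,\dots,P_L$ on $\mathbb F^\nu$ of total degree at most $D$, where $\nu$, $L$, and $D$ are polynomial in $|\varphi|$ and do not depend on $\mathbb F$. They have three properties.
\begin{itemize}
\item $P_0$ is the constant $1$ if $\varphi$ is true, and the constant $0$ otherwise.
\item $P_L$ can be evaluated in polynomial time.
\item For $i\ge1$, the value $P_{i-1}(x)$ can be computed in polynomial time from $x$, $P_i(x^{(0)})$, and $P_i(x^{(1)})$. Here $x^{(0)}$ and $x^{(1)}$ are obtained from $x$ by setting a coordinate that depends only on $i$ to $0$ and to $1$.
\end{itemize}
Let $m=2L$, and let $k$ be the least multiple of $10$ with $2^{k/10}\ge2m^2DL$. Let $\mathbb F$ be the field with $2^k$ elements, which has polynomial size, and identify it with $\{0,1\}^k$. Fix $2m$ distinct elements $a_{s,0},a_{s,1}\in\mathbb F$, for $s\in[m]$.

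The verifier keeps, for each level $i$, a list of claims of the form ``$P_i(x)=v$''. Initially the only claim is $P_0(0)=1$, and claims are never removed. A message specifies, for each $i\in[L]$, a curve $\gamma_i:\mathbb F\to\mathbb F^\nu$ of degree less than $2m$ and a univariate polynomial $h_i$ of degree at most $2mD$. It is padded to the required length.

In each round the verifier does the following for every $i\in[L]$. Suppose the $s$th claim at level $i-1$, at the start of the round, is $P_{i-1}(x)=v$. She checks that $\gamma_i(a_{s,0})=x^{(0)}$ and $\gamma_i(a_{s,1})=x^{(1)}$. She also checks that the third property above, applied to $h_i(a_{s,0})$ and $h_i(a_{s,1})$, yields $v$. After these checks, given the challenge $z$, she adds the claim $P_i(\gamma_i(z))=h_i(z)$ at each level $i\in[L]$. No list ever has more than $m$ claims. She accepts if all checks pass and all final claims at level $L$ are true. This takes polynomial time.

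If $\varphi$ is true, the prover interpolates each $\gamma_i$ through the required points and sends $h_i=P_i\circ\gamma_i$. Then all claims are true and all checks pass.

For a message $M$, let $\Bad(M)$ be the set of $z$ such that, for some $i$, the polynomials $h_i$ and $P_i\circ\gamma_i$ are distinct but agree at $z$. It has at most $2mDL\le2^{k/10}/m$ elements. Suppose $\varphi$ is false and a transcript is accepted. If level $i-1$ has a false claim at the start of round $j$, the checks imply that $h_i\ne P_i\circ\gamma_i$ in that round. If also $z_j\notin\Bad(M_j)$, the new claim at level $i$ is false. The initial claim is false and no claim at level $L$ is false. So fewer than $L=m/2$ rounds have $z_j\notin\Bad(M_j)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
By the existence of PCPs of proximity~\cite{BGHSV06,DR06}, there are a constant $\beta_0>0$ and a polynomial time map from the circuit to a 3-CNF formula $\psi_0$, on the inputs and auxiliary variables, with two properties. Every accepted input extends to a satisfying assignment. If an assignment violates less than a $\beta_0$ fraction of the clauses, its input part is within distance $\delta\ell/2$ of an accepted input. By repeating all clauses equally often, we may assume that their number $S$ is at least $\ell$. Let $R=\lceil S/\ell\rceil$, so that $S\le\ell R\le2S$.

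We apply the degree reduction of~\cite{PY91}. Replace each variable by a set of copies, with one copy for each occurrence and, for an input variable, $R$ further designated copies. On each set place a bounded-degree graph with edge expansion at least $1$. For each edge, add two clauses that express equality of its endpoints. Properties~1 and~2 are immediate.

Let $\beta=\min\{\beta_0/5,\delta/2\}$, and suppose an assignment violates $x\le\beta\ell R$ clauses. By expansion, at most $x$ copies disagree with the majority of their set. The majority assignment therefore violates at most $2x\le4\beta S<\beta_0S$ clauses of $\psi_0$, so its input part is within distance $\delta\ell/2$ of an accepted input. The designated variables differ from the repetition of that input in at most $\delta\ell R/2+x\le\delta\ell R$ places.
\end{proof}

\end{document}
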